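\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{eg}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sS}{\mathcal S}
\newcommand{\sV}{\mathcal V}
\newcommand{\dL}{\mathbf L}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
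\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\qcoh}{qcoh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sEnd}{\mathcal{E}\mathit{nd}}

\title{A short construction of moduli of $1$-dimensional sheaves\\
on noncommutative surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A linear difference or differential equation with prescribed singularities
can be encoded as a $1$-dimensional sheaf on a noncommutative surface. This
is the point of view of Rains' monograph \cite{R}, whose theory of such
surfaces leads up to the construction of the corresponding moduli spaces in
\cite[\S18.3]{R}. Our purpose is to give a much shorter proof of that
theorem.

Let $X$ be a noncommutative rational or rationally ruled surface over an
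algebraically closed field $k$ of any characteristic. We write $Q$ both for
its anticanonical curve and for the class of that curve. Fix an ample class
$H$, i.e., an integral point of the interior of the nef cone. Call a
$1$-dimensional sheaf $M$ \emph{tame} if it has no pure quotient $N$
supported on $Q$ with $c_1(N)\cdot Q<0$. This is automatic if $Q$ is nef, or
if $M|_Q$ has finite length.

\begin{mainthm}
Let $D$ be a nonzero effective divisor class and $l$ an integer.
\begin{enumerate}
\item The moduli problem of $H$-semistable sheaves with $\rank=0$, $c_1=D$,
$\chi=l$ is corepresented by a projective scheme $M_{D,l}$, whose points are
the $S$-equivalence classes.
\item If the class $(0,D,l)$ is primitive, the stable locus $M^s_{D,l}$ has a
universal family.
\item Tyurin's bivector is a Poisson structure on $M^s_{D,l}$.
\item If $D\cdot Q>0$, then $M^s_{D,l}$ is smooth at every tame sheaf. If
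$D\cdot Q=0$, then the closure in $M^s_{D,l}$ of the locus $M|_Q=0$ is smooth
at every tame sheaf.
\end{enumerate}
\end{mainthm}

There is one difference from \cite{R}, where (4) is asserted without the word
``tame''. In that form both halves of (4) are false, and
Section~\ref{sec:smooth} gives a counterexample to each. The argument in
\cite{R} takes the canonical twist of a stable sheaf to be stable, which it
need not be.

The original proof of (1) rests on a good deal of geometry. It uses Cremona
transformations and a description of the effective monoid to prove Serre
vanishing, an induction over blowups to bound rank 1 sheaves, a further
reduction to find a substitute for hyperplane sections, and Langton's argument
for properness. We replace all of this by the inequality $\chi(I,I)\le1$ for
torsion-free sheaves of rank 1, combined with the Hodge index theorem in the
manner of Reider \cite{Rei}. The inequality itself, and its application to
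quotients of a line bundle, are in \cite[\S17.2]{R}. Section~\ref{sec:van}
shows that it also gives uniform vanishing and generation. After that, the
Quot scheme (Section~\ref{sec:quot}) and Simpson's construction
\cite{Sim,HL} (Section~\ref{sec:git}) each take about a page.

For commutative surfaces in characteristic 0, the Poisson structure goes back
to Tyurin \cite{Tyu} and Bottacin \cite{Bot}. In \cite{R}, part (3) is deduced
from a shifted Lagrangian structure on a derived moduli stack, followed by a
lifting to characteristic 0, and (4) involves deforming the surface. We
instead start from a fact used in \cite[\S18.2]{R} to study symplectic leaves:
the determinant of the restriction of a sheaf to $Q$ cannot move freely
(Section~\ref{sec:det}). Applied to a single deformation of three copies of a
sheaf, this gives the Jacobi identity in every characteristic
(Section~\ref{sec:poisson}).

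The closest result outside Rains' work is the construction by Nevins and
Stafford \cite{NS} of projective Poisson moduli spaces of torsion-free sheaves
on noncommutative planes. The recent projectivity criterion of \cite{NTT} is
stated for Bridgeland stability on twisted complex varieties, and does not
cover the present situation.

\section{Noncommutative surfaces}

The surface $X=X_m$ is obtained by blowups $\alpha:X_i\to X_{i-1}$ from a
surface $X_0$, which is either ruled over a smooth projective curve $C$ of
genus $g$, or is a plane (when we take $C$ to be a point and $g=0$).
Commutative surfaces are allowed, with a chosen anticanonical curve. Facts
(a)--(e) below describe this construction and the invariants occurring in the
Theorem. They come from \cite{ATV,BP} for planes, \cite{VdB2,Mori,CN} for
ruled surfaces and \cite{VdB1} for blowups, and are assembled for iterated
blowups in \cite[Chs.~9, 11, 13 and \S14.1]{R}. We use nothing else about $X$.

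\begin{itemize}
\item[(a)] The category $\qcoh X$ is locally noetherian; a \emph{sheaf} is an
object of $\coh X$. The $\Ext$ groups of sheaves are finite-dimensional, and
$\Ext^i(M,N)\cong\Ext^{2-i}(N,\theta M)^*$ for an exact autoequivalence
$\theta$.

\item[(b)] There is a natural transformation $\sigma:\theta\to\mathrm{id}$
commuting with $\theta$. The sheaves on which it vanishes form $\coh Q$, where
$Q$ is a projective Gorenstein curve. The cokernel of $\sigma_M$ is $M|_Q$, and
its cone is the derived restriction $M|^\dL_Q$, a perfect complex on $Q$.

\item[(c)] For a blowup, $\dL\alpha^*$ is fully faithful, and its image and an
exceptional sheaf form a semiorthogonal decomposition. On $X_0$ there are
fully faithful functors $\rho_e^*$ from $D^b(C)$, for $e\in\mathbb Z$, with
right adjoints satisfying $\rho_{e*}\rho_{e+1}^*=0$. The images of two
consecutive ones (three for a plane) form a semiorthogonal decomposition, and
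$\theta$ increases $e$ by two (three), up to twisting on $C$. For
$\phi=\alpha$ or $\rho_e$, any sheaf $M$ and $j\gg0$, the sheaf
$\theta^{-j}M$ is $\phi_*$-acyclic and is a quotient of
$\phi^*\phi_*\theta^{-j}M$.

\item[(d)] The \emph{line bundles} on $X_0$ are the sheaves $\rho_e^*\sL$ with
$\sL$ invertible; on a blowup they are the sheaves $\theta^j\dL\alpha^*L$ with
$L$ a line bundle. Their derived restrictions to $Q$ are invertible sheaves,
and $\sO_X$ is the pullback of $\rho_0^*\sO_C$. Restriction to $Q$ commutes
with $\dL\alpha^*$. In the ruled case there are maps $\pi_0,\pi_1:Q\to C$ such
that $\rho_0^*F$ restricts to $\pi_0^*F$, and $\rho_1^*F$ to a fixed twist of
$\pi_1^*F$. If $g>0$, then $Q_{\mathrm{red}}$ has an irrational component, and
on any such component $\pi_0$ and $\pi_1$ are isomorphisms differing by an
element of $\Aut^0(C)$.

\item[(e)] The Euler pairing on the numerical Grothendieck group is
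unimodular. A class is determined by $\rank M=\chi(M,\sO_x)$ (for any
$x\in Q$), $c_1(M)\in\NS(X)$ and $\chi(M)=\chi(\sO_X,M)$. The intersection form
has signature $(+,-,\dots,-)$, and every divisor class is $c_1$ of a line
bundle. For $M$, $N$ of ranks $a$, $b$,
\[
\chi(M,N)=-ab(1-g)+a\chi(N)+b\chi(M)-c_1(M)\cdot(c_1(N)+bQ).
\]
Both $\theta$ and $R\alpha_*$ preserve rank, while $c_1(\theta M)=c_1(M)-aQ$
and $\chi(\theta M)=\chi(M)-c_1(M)\cdot Q$, with $Q\ne0$ in $\NS(X)$.
\end{itemize}

A sheaf of rank 0 is \emph{$0$-dimensional} if $c_1=0$, and
\emph{$1$-dimensional} otherwise. A sheaf is \emph{torsion-free} if it has no
nonzero subsheaf of rank 0. We need three basic facts from \cite{R}, and
include proofs; those of the first two are as given there.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Any sheaf $M$ is a quotient of copies of a line bundle $L$ with
$\Ext^{>0}(L,M)=0$.
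\item Sheaves have nonnegative rank, and nonzero $0$-dimensional sheaves have
$\chi>0$.
\item Line bundles are torsion-free, with $\Ext^i(L,L)\cong H^i(\sO_C)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from (c) by induction, starting with Serre's theorem on $C$. For
$M$ nonzero and $0$-dimensional it gives $\chi(M)=\dim\Hom(L,M)>0$. For the
rank, replacing $M$ by $\alpha_*\theta^{-j}M$ reduces us to $X_0$. There the
rank of the sheaf $\rho_{0*}\theta^{-j}M$, $j\gg0$, is $2j\rank M+O(1)$, or
$\frac92j^2\rank M+O(j)$ for a plane. This proves (2).

The $\Ext$ groups in (3) come from full faithfulness. Let $T$ be the largest
rank 0 subsheaf of $L$. Since $\sigma_L$ is injective, so is $\sigma_T$. Thus
$T|_Q$ is perfect of rank 0, so has finite length, so maps to zero in $L|_Q$.
Hence $T\subset\sigma(\theta L)$, and therefore $T\cong\theta T$. By (c), $T$
is then $\phi_*$-acyclic and a quotient of $\phi^*\phi_*T$, so it suffices to
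show $\phi_*T=0$. On a blowup, $T$ embeds in some $\alpha^*L'$, so $\alpha_*T$
is a rank 0 subsheaf of $L'$ and vanishes by induction. On $X_0$, we have
$T\subset\rho_{e+1}^*\sL$ for some $e$, so $\rho_{e*}T=0$.
\end{proof}

\section{Vanishing and generation}\label{sec:van}

Write $\deg B=B\cdot H$ and $\deg M=\deg c_1(M)$. The \emph{effective} classes
are the Chern classes of rank 0 sheaves. Fix a norm on $\NS(X)$. Since $H$ is
interior to the nef cone,
\begin{equation}\label{eq:norm}
\|B\|=O(\deg B)\qquad\text{for effective }B.
\end{equation}
In particular, nonzero effective classes, such as $Q$, have positive degree,
and only finitely many have any given degree.

In this section a \emph{rank 1 sheaf} is always torsion-free, and we put
$\nu(I)=\chi(I,I)$. A nonzero map $I\to J$ of rank 1 sheaves is injective, and
so makes $\Delta=c_1(J)-c_1(I)$ effective. Thus $\End(I)=k$ and
$\Ext^2(I,I)=\Hom(I,\theta I)^*=0$. Together with (e), this gives
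\begin{equation}\label{eq:key}
\nu(I)\le1,\qquad 2\chi(I,J)=\nu(I)+\nu(J)+\Delta\cdot(\Delta+Q).
\end{equation}
Note also that for fixed $c_1(I)$, the difference $\nu(I)-2\chi(I)$ is
constant.

A first consequence is that $H^2>0$. Otherwise, after perturbing $H$ within the
interior of the nef cone, there is a class $B$ with $B\cdot H=0$ and $B^2>0$.
A line bundle of class $jB$, $j\gg0$, then has $\chi>0$, so that $jB$ or
$-Q-jB$ is effective, contrary to \eqref{eq:norm}.

For each $n$, choose a rank 1 sheaf $L_n$ with $c_1=-nH$ and with $\nu$ as
large as possible. Comparing with a line bundle, $1-g\le\nu(L_n)\le1$. A
nonsplit extension of a simple $0$-dimensional object by $L_n$ would be
torsion-free with larger $\nu$. As $0$-dimensional sheaves have finite length
and are preserved by $\theta$, we get
\begin{equation}\label{eq:refl}
\Ext^1(Z,\theta L_n)=0\qquad\text{for $0$-dimensional }Z.
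\end{equation}
For $N$ of rank 0, we have $\Ext^2(L_n,N)=0$ and
$\chi(L_n,N)=\chi(N)+n\deg N$.

\begin{lem}\label{lem:rank0}
Let $N$ be a sheaf of rank 0, and put $e(B)=(g+B^2-B\cdot Q)/2$.
\begin{enumerate}
\item If $N$ is a quotient of $L_n$, then $\chi(L_n,N)\ge-e(c_1(N))$.
\item If $\Ext^1(L_n,N)\ne0$, then $N$ has a $1$-dimensional quotient $N'$
with $\chi(L_n,N')\le e(c_1(N'))$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply \eqref{eq:key} to $L_n$ and the kernel. For (2), duality gives
a nonsplit extension $0\to\theta L_n\to F\to N\to0$. The quotient $I$ of $F$ by
its torsion contains $\theta L_n$, and $N'=I/\theta L_n$ is a nonzero quotient
of $N$. It is $1$-dimensional by \eqref{eq:refl}, since $I$ is torsion-free.
Now apply \eqref{eq:key} to $L_n$ and $I$, using
$\chi(L_n,\theta L_n)=\nu(L_n)$.
\end{proof}

We will need bounds that do not depend on $n$, so define the \emph{$n$-type}
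of a rank 1 sheaf $I$ to be the pair $(c_1(I)+nH,\nu(I))$.

\begin{lem}\label{lem:van}
For $p$ larger than a bound depending only on the $n$-type of $I$, we have
$\Ext^{>0}(L_{n+p},I)=0$.
\end{lem}

\begin{proof}
Put $L'=\theta L_{n+p}$ and $\Delta=c_1(I)-c_1(L')=pH+O(1)$; all implied
constants depend only on the type. Degrees give $\Hom(I,L')=0$, so by duality
we need only rule out a nonsplit extension $0\to L'\to F\to I\to0$. Whenever
$F$ is an extension of rank 1 sheaves $J$ and $J'$, \eqref{eq:key} gives
\begin{equation}\label{eq:FF}
\chi(F,F)=2\nu(J)+2\nu(J')+(c_1(J)-c_1(J'))^2 .
\end{equation}
So $\chi(F,F)=\Delta^2+O(1)>1$, and either $\dim\End F>1$ or
$\Hom(F,\theta F)\ne0$. As $\deg\theta F<\deg F$, in both cases there is a
nonzero, noninjective map from $F$ to $F$ or to $\theta F$. Its kernel and
image have rank 1, and one of them has degree at least $\frac12\deg F$.
Applying $\theta^{-1}$ if necessary, and saturating, we find $J\subset F$ such
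that $J$ and $J'=F/J$ are rank 1 sheaves with $\deg J\ge\deg J'$.

Since $\deg J>\deg L'$, the map $J\to I$ is nonzero. Let $B=c_1(I/J)$ and
$b=\deg B$. Then $c_1(J)-c_1(J')=\Delta-2B$, so $b\le\frac12\deg\Delta$, and
\eqref{eq:FF} gives $\Delta^2+O(1)\le(\Delta-2B)^2+4$. That is,
$\Delta\cdot B-B^2\le O(1)$. But \eqref{eq:norm} and the Hodge index inequality
give
\[
\Delta\cdot B\ge(p-O(1))\,b,\qquad B^2\le b^2/H^2\le(p/2+O(1))\,b .
\]
For large $p$ this forces $b=0$, so $I/J$ is $0$-dimensional. The extension
splits over $J$, so comes from $\Ext^1(I/J,L')$, which vanishes by
\eqref{eq:refl}.
\end{proof}

It is harder to generate $I$ by a single $L_{n+p}$, but a range of values of
$p$ will serve just as well.

\begin{lem}\label{lem:gen}
Given $p_0$, there is a $p_1$, depending only on $p_0$ and the $n$-type of $I$,
such that $I$ is a quotient of a sum of at most $p_1$ sheaves $L_{n+p}$ with
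$p_0\le p\le p_1$.
\end{lem}

\begin{proof}
We build a chain $0=I_0\subsetneq I_1\subsetneq\cdots$ in $I$. If $I_i\ne I$,
then $\chi(L_{n+p},I/I_i)$ is a polynomial in $p$ with positive leading
coefficient, determined by the types of $I$ and $I_i$. By Lemma~\ref{lem:van},
for some $p\ge p_0$ depending only on these types there is a map
$L_{n+p}\to I$ not landing in $I_i$. Add its image to $I_i$ to obtain
$I_{i+1}$.

There are only finitely many possibilities for the type of $I_{i+1}$. For $i=0$
this is clear, as $I_1\cong L_{n+p}$. Otherwise $I_{i+1}/I_i$ is a rank 0
quotient of $L_{n+p}$ of bounded degree. This leaves finitely many Chern
classes, and Lemma~\ref{lem:rank0}(1) bounds $\nu(I_{i+1})$ below. The possible
sequences of types thus form a finitely branching tree. Along a branch,
$(\deg I_i,\nu(I_i))$ increases lexicographically and both entries are bounded
above. So no branch is infinite, and the tree is finite by K\"onig's lemma.
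\end{proof}

A \emph{test sheaf} is a sum $G=L_{p_0}\oplus\cdots\oplus L_{p_1}$. Say that
$E$ is \emph{$G$-regular} if it is a quotient of copies of $G$ and
$\Ext^{>0}(G,E)=0$; this is preserved by extensions. Call a set of sheaves
\emph{bounded} if its members have filtrations of bounded length whose
subquotients are rank 1 sheaves from finitely many classes. By the last two
lemmas, the members of a bounded set are all regular for a single test sheaf,
with $p_0$ as large as we like.

\begin{lem}\label{lem:bdd}
Let $U$ and $U'$ be finite sums of sheaves $L_p$. The subsheaves $E\subset U$
with $\deg E$ and $\chi(E)$ bounded below form a bounded set, as do the kernels
and images of all maps $U'\to U$.
\end{lem}

\begin{proof}
As in \cite[\S17.2]{R}, intersect $E$ with the partial sums of $U$. Each
subquotient is zero or a rank 1 subsheaf of a summand, so has degree bounded
above. A lower bound on $\deg E$ therefore leaves finitely many Chern classes
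for the subquotients, and then $\nu\le1$ bounds their Euler characteristics
above. A lower bound on $\chi(E)$ now leaves finitely many classes.

For a map $U'\to U$, the degrees of the kernel and image are bounded above and
have fixed sum, so are bounded below. The same then follows for their Euler
characteristics.
\end{proof}

\section{The Quot scheme}\label{sec:quot}

Parameter schemes are of finite type over $k$. Following \cite{AZ}, a
\emph{family} over $R$ is a flat noetherian object of the category of objects
of $\qcoh X$ with an action of $R$. This category is locally noetherian and
satisfies flat descent \cite[B5.2, C8.6]{AZ}.

A noetherian $R$-object $\sF$ has a resolution by finite sums of objects
$L_p\otimes R$, and $\Ext^3$ vanishes. So the $R$-modules $\Ext^i(N,\sF)$ are
finitely generated for every sheaf $N$, and any finite collection of noetherian
$R$-objects is regular for some test sheaf $G$. Applying $\Hom(G,-)$ to the
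finitely many objects involved thus reduces Nakayama's lemma and the local
criterion for flatness to the usual statements about modules.

If $\sF$ is flat, $R\Hom(N,\sF)$ is a perfect complex commuting with base
change. Hence the class of the fibers is locally constant, and if the fibers
are $G$-regular, then $\Hom(G,\sF)$ is a vector bundle and generates $\sF$.
Moreover, $D^b(X)$ is smooth and proper by (a) and (c), so a family is a
perfect object over $R$ \cite{TV}. Serre duality and the decompositions in (c)
therefore apply $R$-linearly to families.

\begin{prop}\label{prop:quot}
Let $U$ be a finite sum of sheaves $L_p$, and fix a numerical class $[F]$. Let
$G$ be a test sheaf for which $U$ and the kernels of all its quotients of class
$[F]$ are regular. Then $\Hom(G,-)$ identifies the functor of flat quotients of
$U$ of class $[F]$ with a closed subscheme of the Grassmannian $Y$ of
$\chi(G,F)$-dimensional quotients of $\Hom(G,U)$.
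\end{prop}

\begin{proof}
Let $\sS$ be the tautological subbundle on $Y$, with its map
$f:G\otimes\sS\to U\otimes\sO_Y$. A flat quotient over $T$ with kernel $\sE$
gives the subbundle $\Hom(G,\sE)$, thus a map $T\to Y$, and is recovered as
$\coker f_T$. Conversely, if $\coker f_T$ is flat of class $[F]$, then
$\sS_T=\Hom(G,\sE)$ by comparing ranks. So we must represent the condition that
$\coker f_T$ be flat of class $[F]$.

By Lemma~\ref{lem:bdd}, there is a test sheaf $G'$ for which $G$, $U$, and the
kernels and images of all fibers $f_y$ are regular. Let $Y'\subset Y$ be the
locally closed subscheme on which the map of vector bundles $\Hom(G',f)$ has
locally free cokernel of rank $\chi(G',F)$. If $\coker f_T$ is flat of class
$[F]$, then the kernel and image of $f_T$ are flat with $G'$-regular fibers, so
$T$ maps to $Y'$. On $Y'$, the kernel $\sS'$ of $\Hom(G',f)$ is a vector bundle
commuting with base change, so the complex
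\[
G'\otimes\sS'\to G\otimes\sS\to U\otimes\sO_{Y'}
\]
is exact on every fiber. Hence $\Tor_1(\coker f,k(y))=0$ for all closed
$y\in Y'$, and $\coker f$ is flat over $Y'$. The functor is thus represented by
a union of connected components of $Y'$.

Finally, let $R$ be the ring of a smooth affine curve, and $\sF$ a flat
quotient of $U\otimes R[1/a]$. The image of $U\otimes R$ in $\sF$ has no
$R$-torsion, so is a flat quotient extending $\sF$. Our locally closed
subscheme is therefore closed.
\end{proof}

\section{Moduli of semistable sheaves}\label{sec:git}

Semistability of a $1$-dimensional sheaf refers to the slope
$\mu(N)=\chi(N)/\deg N$, and includes purity. As $\coh X$ is noetherian, and
$\deg$ is a nonnegative integer on rank 0 sheaves, Harder--Narasimhan and
Jordan--H\"older filtrations exist as usual. Put $r=\deg D$ and $\mu=l/r$. The
following takes the place of the Le Potier--Simpson estimate.

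\begin{lem}\label{lem:LP}
For $n\gg0$ and every semistable $N$ with $\deg N\le r$, the numbers
\[
\dim\Hom(L_n,N)-(\mu+n)\deg N\qquad\text{and}\qquad\mu(N)-\mu
\]
have the same sign, and $\Ext^1(L_n,N)=0$ if $\mu(N)\ge\mu$.
\end{lem}

\begin{proof}
Choose $c$ exceeding $|e(B)|$ for all effective $B$ of degree at most $r$, and
put $s=\mu(N)+n$. By Lemma~\ref{lem:rank0}, if $s\ge c$ then $\Ext^1(L_n,N)=0$
and so $\dim\Hom(L_n,N)=s\deg N$, while if $s\le-c$ then $\Hom(L_n,N)=0$.

Suppose $|s|<c$. By Lemma~\ref{lem:gen}, $L_n$ is a quotient of a sum of at
most $p_1$ sheaves $L_{n+p}$ with $2c\le p\le p_1$, where $p_1$ is independent
of $n$. The first case applies to each of these, so
$\dim\Hom(L_n,N)\le c':=p_1(c+p_1)r$. Any $n$ with $\mu+n>\max(c,c')$ now has
the required properties.
\end{proof}

Fix such an $n$ and write $L=L_n$. Let $M$ be semistable of slope $\mu$ and
degree at most $r$. Applying the lemma to the Harder--Narasimhan factors of a
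nonzero subsheaf $M'$ gives
\begin{equation}\label{eq:LP}
\dim\Hom(L,M')\le(\mu+n)\deg M',\qquad\text{with equality iff }\mu(M')=\mu .
\end{equation}
Taking $M'$ to be the image of $\Hom(L,M)\otimes L$ shows that $M$ is generated
by $L$.

\begin{proof}[Proof of parts (1) and (2) of the Theorem]
Let $V$ have dimension $v=(\mu+n)r$, and let $\Quot$ classify the quotients $F$
of $V\otimes L$ of class $(0,D,l)$. For $V'\subset V$, let $F'\subset F$ be the
image of $V'\otimes L$. The proof of Lemma~\ref{lem:bdd}, applied to a flag
through $V'$, shows that the kernels of all the maps $V'\otimes L\to F'$ form a
bounded set. In particular, the $F'$ lie in finitely many classes. Embed
$\Quot$ in a Grassmannian using a test sheaf $G$ for which $L$ and these
kernels are regular. The image of $V'\otimes\Hom(G,L)$ in $W=\Hom(G,F)$ is then
$W'=\Hom(G,F')$, of dimension $\chi(G,F')$.

By \cite[Prop.~4.3]{MFK} or \cite[Prop.~3.1]{King}, a point is semistable
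(stable) for $\SL(V)$ iff $v\dim W'-\dim V'\dim W$ is nonnegative (positive)
for all $0\ne V'\ne V$. Dividing by $\rank G$, this quantity is
\begin{equation}\label{eq:HM}
\tfrac12(p_0+p_1)\,r\bigl[(\mu+n)\deg F'-\dim V'\bigr]
+\bigl[v\chi(F')-l\dim V'\bigr].
\end{equation}
We take $p_0$ so large that the first bracket determines the sign whenever it
is nonzero.

Suppose $F$ is semistable and $V\cong\Hom(L,F)$. By \eqref{eq:LP}, the first
bracket is nonnegative. It vanishes iff $\mu(F')=\mu$ and $V'=\Hom(L,F')$, in
which case so does the second. The point is thus semistable, and the subspaces
for which \eqref{eq:HM} vanishes correspond to the subsheaves of slope $\mu$.
In particular, the point is stable iff $F$ is.

Conversely, at a semistable point, $\dim V'\le(\mu+n)\deg F'$ for all $V'$. Let
$N$ be the last Harder--Narasimhan factor of the largest pure quotient of $F$.
Then $\mu(N)\le\mu$, with equality only if $F$ is semistable. For
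$V'=\ker(V\to\Hom(L,N))$ we have $\deg F'\le r-\deg N$, so
\[
\dim\Hom(L,N)\ge v-\dim V'\ge(\mu+n)\deg N .
\]
Lemma~\ref{lem:LP} gives $\mu(N)\ge\mu$, so $F$ is semistable. The map
$V\to\Hom(L,F)$ is injective, as its kernel has $F'=0$, and so is bijective.

Thus $\Quot^{ss}$ classifies semistable sheaves $F$ with a basis of
$\Hom(L,F)$, and the projective scheme $M_{D,l}=\Quot^{ss}/\!\!/\SL(V)$
corepresents the moduli problem. Two points have the same image iff their
Kronecker modules $V\otimes\Hom(G,L)\to W$ have the same Jordan--H\"older
factors \cite[Prop.~3.2]{King}. By the above correspondence of subobjects, the
associated graded of the module of $F$ is the module of the associated graded
of $F$. Since $\Quot$ embeds in the Grassmannian, the relation is exactly
$S$-equivalence.

The stabilizer in $\GL(V)$ of a stable point is the group scheme
$\Aut(F)=\mathbb G_m$, so $\Quot^s\to M^s_{D,l}$ is a principal
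$\PGL(V)$-bundle. If the class is primitive, unimodularity gives a complex $N$
with $\chi(N,F)=1$. With $\sF$ the universal quotient, scalars then act
trivially on $\sF\otimes\det R\Hom(N,\sF)^{-1}$, which therefore descends to a
universal family.
\end{proof}

\section{Determinants and framed deformations}\label{sec:det}

The remaining claims are infinitesimal. All Artin rings below are local
$k$-algebras with residue field $k$, and are commutative unless we say
otherwise. The exact sequence
\[
H^1(\sO_C)=H^1(\sO_X)\to H^1(\sO_Q)\to H^2(\theta\sO_X)\to0
\]
gives a nonzero functional $t:H^1(\sO_Q)\to k$ with kernel
$\pi_0^*H^1(\sO_C)$. This kernel has dimension $g$, since for $g>0$ the map
$\pi_0$ has a section by (d).

\begin{lem}\label{lem:det}
Let $E$ be a sheaf with $E|^\dL_Q$ locally free, and let $\sE$, $\sE'$ be
deformations of $E$ over an Artin ring $R$. Suppose that
$\det\sE'|_Q\otimes(\det\sE|_Q)^{-1}$ is given by a cocycle $1+c$, where
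$c\in H^1(\sO_Q)\otimes I$ and $I$ is an ideal of square zero. Then $t(c)=0$.
\end{lem}

\begin{proof}
Decompose both families using (c), and restrict the pieces to $Q$. The
contributions of exceptional objects and of fixed twists depend only on $E$, so
cancel. The ratio of determinants is thus trivial for a plane, and otherwise
equals $\pi_0^*\sL_0\otimes\pi_1^*\sL_1$, where $\sL_0$ and $\sL_1$ are
deformations of $\sO_C$. Since $H^1(\sO_Q)\otimes I$ injects in $\Pic(Q_R)$, we
get $c=0$ when $g=0$.

For $g>0$, consider the homomorphism $\pi_0^*-\pi_1^*$ on the abelian variety
$\Pic^0(C)$. By (d), it lands in the kernel of pullback to the normalization of
$Q_{\mathrm{red}}$. That kernel is an affine group scheme, so the homomorphism
is zero. Hence $1+c$ is pulled back along $\pi_0$, and $c=\pi_0^*s^*c$ for a
section $s$ of $\pi_0$.
\end{proof}

Call $E$ \emph{admissible} if $\End E=k$ and $E|^\dL_Q$ is a nonzero locally
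free sheaf; line bundles are examples. For a deformation $\sE$ of $E$ over $R$,
the sequence $0\to\theta\sE\to\sE\to\sE|_Q\to0$ and the trace of Serre duality
give maps
\[
H^1(\sEnd\sE|_Q)=\Ext^1_R(\sE,\sE|_Q)\xrightarrow{\ \partial\ }
\Ext^2_R(\sE,\theta\sE)\xrightarrow{\ \tau\ }R .
\]
Given a deformation $\sE_A$ over $A$, a \emph{framing} of a deformation $\sE$
over an $A$-algebra $R$ is an isomorphism $\sE|_Q\cong\sE_A|_Q\otimes_AR$
reducing to the identity of $E|_Q$.

\begin{lem}\label{lem:framed}
Let $E$ be admissible.
\begin{enumerate}
\item $\Ext^2(E,E)=0$, and the image of $\Ext^1(E,E)$ in $H^1(\sEnd E|_Q)$ is
the kernel of $t\Tr$.
\item For a line bundle $L$, the map $\sigma:\Ext^1(L,\theta L)\to\Ext^1(L,L)$
is zero.
\item There is a $\lambda\in k^*$ such that $\tau\partial=\lambda\,t\Tr$ for
every deformation of $E$.
\item Framed deformations lift along any surjection of Artin $A$-algebras.
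\end{enumerate}
\end{lem}

\begin{proof}
(1) The space $\Hom(E,\theta E)$ injects in $\End E=k$ and misses the identity,
so vanishes, as does its dual $\Ext^2(E,E)$. The image in question thus has
cokernel $\Ext^2(E,\theta E)=k$. By Lemma~\ref{lem:det}, it is killed by the
nonzero functional $t\Tr$.

(2) By (1), $\Ext^1(L,L)$ maps onto $\ker t$. Both have dimension $g$, so this
map is injective.

(3) By (1), this holds for a line bundle $L$, and so for the constant family
$L^a\otimes R$. Choose $L$ for $E$ as in Lemma~\ref{lem:basic}(1), so that any
deformation admits a surjection $q:L^a\otimes R\to\sE$. Since $H^1$ is right
exact on $Q$, any class in $H^1(\sEnd\sE|_Q)$ has the form $q|_Q\circ\xi$. Both
functionals take the same value on this as on $\xi\circ q$.

(4) Across a small extension, the underlying deformation lifts by (1). The
obstruction to lifting the framing is a class in $H^1(\sEnd E|_Q)$, killed by
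$t\Tr$ according to Lemma~\ref{lem:det}. By (1), it can be removed by changing
the lift.
\end{proof}

\section{The Poisson structure}\label{sec:poisson}

Let $E$ be any sheaf with $\End E=k$, and $S$ its deformation ring. For a
deformation $\sE$ over an Artin ring $A$ and an $A$-module $P$, we have
$\Der(S,P)=\Ext^1_A(\sE,\sE\otimes P)$. Dually,
$\Omega_S\otimes A=\Ext^1_A(\sE,\theta\sE)$, with pairing
$\langle\beta,\xi\rangle=\tau(\beta\circ\xi)$. Tyurin's bracket is
\[
\{f,g\}=\langle dg,\sigma\circ df\rangle .
\]
The same formula defines the bivector on $M^s_{D,l}$, where a universal family
exists \'etale locally. The completed local rings of $M^s_{D,l}$ are the
deformation rings of the stable sheaves, so it is on these that we must check
alternation and the Jacobi identity.

We begin with admissible sheaves. The idea is to extend a framed family over a
\emph{noncommutative} base, as in \cite{Kaw}. The framing then fails by an
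element $w$ of the commutator ideal, and such an element determines a $2$-form,
as in \cite{Kap}. One representation of the base by $3\times3$ matrices
identifies this form with the bracket, and a second shows that it is closed.

\begin{prop}\label{prop:jacobi}
If $E$ is admissible, the bracket on $S$ is a Poisson bracket.
\end{prop}

\begin{proof}
Fix an Artin quotient $A$ of $S$, with family $\sE_A$, and put $\sV=\sE_A|_Q$.
It suffices to check the identities in each such $A$.

\smallskip\noindent\emph{A $2$-form.}
A framed first-order deformation of a family $\sE$ is a self-extension $P$ of
$\sE$ with a map $\varpi:P\to\sE|_Q$ extending $\sE\to\sE|_Q$. Taking
$\ker\varpi$ identifies these with classes $\beta\in\Ext^1(\sE,\theta\sE)$, the
class of $P$ being $\sigma\beta$. Since $\Ext^2(E,E)=0$, this module is free and
commutes with base change. A basis gives a framed family over $A[u]/(u)^2$,
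where $u=(u_1,\dots,u_N)$. By Lemma~\ref{lem:framed}(4), it extends to a formal
framed family $\sE_B$ over $B=A[[u]]$, and the Kodaira--Spencer map
\[
\kappa:\Der_A(B)\to\Ext^1_B(\sE_B,\theta\sE_B)=\Omega_S\otimes B
\]
is an isomorphism. Put $\omega(x,y)=\langle\kappa x,\sigma\kappa y\rangle$, and
$x_f=\kappa^{-1}(df)$ for $f\in S$. Then $\omega(x_f,y)=y(f)$ and
$x_f(g)=\{f,g\}$ in $B$.

We will show that $\omega$ is alternating modulo $(u)^2$, and that $d\omega$
vanishes at $u=0$. The first claim gives $\{f,f\}=\omega(x_f,x_f)=0$ in every
$A$, so in $S$. Let $J$ be the cyclic sum of $\{f,\{g,h\}\}$. The second claim
then gives, in $A$,
\[
0=d\omega(x_f,x_g,x_h)=\sum_{\rm cyc}x_f\,\omega(x_g,x_h)
+\sum_{\rm cyc}\omega(x_h,[x_f,x_g])=-J+2J=J .
\]

\smallskip\noindent\emph{The element $w$.}
Let $\Lambda=A\langle u_1,\dots,u_N\rangle/(u)^4$ be the truncated free algebra,
and $\mathfrak c$ the kernel of $\Lambda\to B/(u)^4$. The family over $B/(u)^4$
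lifts to a flat right $\Lambda$-object $\sE_\Lambda$, because the usual
obstruction theory does not need commutativity. Indeed, across a small extension
with maximal ideals $\mathfrak m'\to\mathfrak m$, one need only lift the class
of $\sE$ from $\Ext^1(E,\sE\otimes\mathfrak m)$ to
$\Ext^1(E,\sE\otimes\mathfrak m')$, and the obstruction lies in
$\Ext^2(E,E)=0$.

Cover $Q$ by two affine opens. On each, the framing lifts to an isomorphism of
$\sE_\Lambda|_Q$ with $\sV\otimes_A\Lambda$. The transition function is
$1+\gamma$, where $\gamma$ is a section of $\sEnd\sV\otimes_A\mathfrak c$ on the
overlap. Define
\[
w=t\Tr[\gamma]=\sum w_{ab}\,u_au_b+\sum w_{abc}\,u_au_bu_c\ \in\ \mathfrak c .
\]
If $R$ is a commutative Artin $A$-algebra, an $A$-algebra map
$\psi:\Lambda\to\Mat_3(R)$ gives an ordinary family
$\sE_\psi=\sE_\Lambda\otimes_\Lambda R^3$ over $R$. Its restriction to $Q$ is
$\sV\otimes_AR^3$, reglued by $1+\psi(\gamma)$. Let $e_{ab}$ denote the matrix
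units.

\smallskip\noindent\emph{The triangular representation.}
Fix $i$ and $j$, and take
\[
R=B/(u)^2,\qquad\psi(u_a)=u_a+\delta_{ai}e_{12}+\delta_{aj}e_{23}.
\]
Then $\sE_\psi$ has a filtration $P_1\subset P_2\subset P_3$ with subquotients
$\sE_R$. The two diagonal $2\times2$ blocks of $\psi$ are commutative, and
describe differentiation by $\partial_i=\partial/\partial u_i$ and by
$\partial_j$. So $\psi(\gamma)$ has only a corner entry, $P_2$ is the framed
extension $(P_2,\varpi)$ of class $\kappa\partial_i$, and $P_3/P_1$ has class
$\sigma\kappa\partial_j$. Consider the exact sequence
\[
0\to\theta\sE_R\to P_2\to\sE_R\oplus\sE_R|_Q\to0
\]
given by the projection and $\varpi$. Its class is $\kappa\partial_i$ on the
first summand and the connecting class $\partial$ on the second. The class of
$P_3$ in $\Ext^1(\sE_R,P_2)$ pushes forward to
$(\sigma\kappa\partial_j,\pm[\psi(\gamma)_{13}])$, which is therefore killed by
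the connecting map. That is,
$\kappa\partial_i\circ\sigma\kappa\partial_j=\mp\partial[\psi(\gamma)_{13}]$. By
Lemma~\ref{lem:framed}(3), modulo $(u)^2$,
\begin{equation}\label{eq:omega}
\mp\lambda^{-1}\omega(\partial_i,\partial_j)=\psi(w)_{13}
=w_{ij}+\sum_a(w_{aij}+w_{iaj}+w_{ija})\,u_a ,
\end{equation}
with sign independent of $i$ and $j$. Since $w$ vanishes when the variables are
made to commute, this is alternating.

\smallskip\noindent\emph{The cyclic representation.}
Fix distinct $a$, $b$, $c$, and take
\[
R=A[x,y,z]/(x^2,y^2,z^2),\qquad
\psi(u_a)=xe_{12},\quad\psi(u_b)=ye_{23},\quad\psi(u_c)=ze_{31},
\]
with the other variables mapping to $0$. Now $\sE_\psi$ is a deformation of
$E^3$. The entries of $\psi(\gamma)$ lie in the square-zero ideal $(x,y,z)^2$,
so $\det(1+\psi(\gamma))=1+\Tr\psi(\gamma)$. Comparing $\sE_\psi$ with
$\sE_A^3\otimes_AR$, Lemma~\ref{lem:det} gives
\[
0=\Tr\psi(w)=(w_{abc}+w_{bca}+w_{cab})\,xyz .
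\]
So all such cyclic sums vanish. By \eqref{eq:omega}, at $u=0$ we have
\[
\mp\lambda^{-1}d\omega(\partial_a,\partial_b,\partial_c)
=2(w_{abc}+w_{bca}+w_{cab})+(w_{acb}+w_{cba}+w_{bac})=0 .\qedhere
\]
\end{proof}

We pass to a stable $1$-dimensional sheaf $M$ by the device of Hurtubise and
Markman \cite{HM}, which is also used in \cite{R}. Choose a line bundle $L$ for
$M\oplus\theta M$ as in Lemma~\ref{lem:basic}(1), so that
$\Hom(M,L)=\Ext^1(M,L)=0$ by duality. Put $V=\Hom(L,M)$, and let $E$ be the
kernel of $V\otimes L\to M$.

The sheaf $E$ is admissible. Indeed, an endomorphism of $E$ extends to
$V\otimes L$, acts on $M$ by a scalar, and so acts on $V$ by that scalar. Also
$\sigma_E$ is injective, and $E|_Q$ is locally free, since for $x\in Q$,
\[
\Ext^1_Q(E|_Q,\sO_x)\cong\Ext^2(M,\sO_x)\cong\Hom(\sO_x,\theta M)^*=0 .
\]

Any deformation $\sM$ of $M$ over an Artin ring $A$ likewise gives a triangle
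\[
\sE\xrightarrow{\ \iota\ }\sL\to\sM\xrightarrow{\ \delta\ }\sE[1],
\qquad\sL=V\otimes L\otimes A ,
\]
and so we get a map $S\to S_M$ from the deformation ring of $E$ to that of $M$.
The map $\Ext^2(\sM,\theta\sL)\to\Ext^2(\sL,\theta\sL)$ is dual to the
isomorphism $\Hom(\sL,\sL)\to\Hom(\sL,\sM)$, so is injective. With
Lemma~\ref{lem:framed}(2), this gives
\begin{equation}\label{eq:kill}
\Ext^1(\sE,\theta\sL)=\Ext^1(\sL,\theta\sL)\circ\iota,\qquad
\sigma\circ\Ext^1(\sE,\theta\sL)=0 .
\end{equation}

\begin{proof}[Proof of part (3) of the Theorem]
By Proposition~\ref{prop:jacobi}, it suffices to show that $S\to S_M$ is
surjective and preserves brackets up to a fixed sign. All signs below are
universal.

Since $\Ext^1(L,M)=0$, any element of $\Der(S_M,P)=\Ext^1(\sM,\sM\otimes P)$ is
$h\delta$ for some $h:\sE\to\sM\otimes P$. As in the usual description of the
tangent space to a Quot scheme, its image in $\Der(S,P)$ is $\pm\delta h$. Since
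$\Ext^1(M,L)=0$, left composition with $\delta$ is injective on
$\Ext^1(\sM,\sM\otimes P)$. So $\delta h=0$ implies $h\delta=0$, and $S\to S_M$
is surjective.

Let $\beta\in\Ext^1(\sE,\theta\sE)$. By \eqref{eq:kill}, $\iota\sigma\beta=0$
and $(\theta\iota)\beta\delta=0$. So we may write
\[
\sigma\beta=\delta h_0,\qquad\beta\delta=(\theta\delta)\beta',
\]
with $h_0:\sE\to\sM$ and $\beta'\in\Ext^1(\sM,\theta\sM)$. For any $h$ as above,
cyclicity of the trace gives
\[
\langle\beta,\delta h\rangle=\tau((\theta\delta)\beta'h)
=\pm\langle\beta',h\delta\rangle ,
\]
so that $\pm\beta'$ is the image of $\beta$ in $\Omega_{S_M}\otimes A$. Moreover,
$\delta h_0\delta=\sigma\beta\delta=\delta\sigma\beta'$, so
$\sigma\beta'=h_0\delta$. The derivation $\sigma\beta'$ of $S_M$ thus restricts
on $S$ to $\pm\delta h_0=\pm\sigma\beta$. Taking $\beta=df$ shows that the
brackets agree up to sign.
\end{proof}

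\section{Smoothness}\label{sec:smooth}

At a stable sheaf $M$, the obstruction space is dual to $\Hom(M,\theta M)$, and
the tangent space has dimension
\begin{equation}\label{eq:tan}
\dim\Ext^1(M,M)=D^2+1+\dim\Hom(M,\theta M).
\end{equation}

\begin{lem}\label{lem:tame}
If $M$ is stable and tame, any nonzero map $h:M\to\theta M$ is an isomorphism.
Thus $\dim\Hom(M,\theta M)\le1$, and this space vanishes unless $D\cdot Q=0$.
\end{lem}

\begin{proof}
If the scalar $\sigma h$ is nonzero, then $h$ is split injective, and its
cokernel is a $0$-dimensional summand of $\theta M$, so zero. Otherwise the image
$N$ of $h$ is a pure quotient of $M$ supported on $Q$, and
$\theta^{-1}N\subset M$. Then
\[
\mu(M)\le\mu(N)\le\mu(N)+\frac{c_1(N)\cdot Q}{\deg N}=\mu(\theta^{-1}N)\le\mu(M),
\]
and stability gives $M\cong N=\theta M$. The last claim follows from
$\chi(\theta M)=\chi(M)-D\cdot Q$.
\end{proof}

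\begin{proof}[Proof of part (4) of the Theorem]
If $D\cdot Q>0$, tame stable sheaves are unobstructed by the lemma. So let
$D\cdot Q=0$, and first suppose $M|_Q=0$. Then $\sigma_M$ is a surjection between
sheaves of the same class, so an isomorphism. For any deformation $\sM$, the map
$\iota|_Q$ is therefore a framing of $\sE$. Across a small extension, lift $\sE$
together with this framing, by Lemma~\ref{lem:framed}(4). The obstruction to
lifting $\iota$ lies in $\Ext^1(E,V\otimes L)$ and restricts to zero on $Q$. It
thus lies in $\sigma\circ\Ext^1(E,V\otimes\theta L)$, which is zero by
\eqref{eq:kill}. The cokernel of a lift of $\iota$ is a flat lift of $\sM$.

The open locus $M|_Q=0$ is thus smooth, of dimension $D^2+2$ by \eqref{eq:tan}.
At a tame point of its closure, the tangent space to $M^s_{D,l}$ has at most that
dimension by Lemma~\ref{lem:tame}, so the closure is smooth there.
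\end{proof}

We end by showing that tameness cannot be omitted from either statement. Both
examples are commutative, and work for every $H$.

\begin{eg}
Let $X$ be the Hirzebruch surface $F_3$, with negative section $s$ and fiber $f$.
Take $D=Q=2s+5f$, so that $D\cdot Q=8$. A general curve $\Gamma\in|D|$ is the
union of $s$ and a smooth rational curve $\Gamma'$, meeting in two nodes. For
$x\in\Gamma$, the ideal sheaf $M_x\subset\sO_\Gamma$ has $\chi=-1$. It is stable,
since a nonzero subsheaf supported on one component has $\chi\le-1$ and smaller
degree. These sheaves form a flat family over the connected curve $\Gamma$.

Now $\Hom(M_x,M_x\otimes\omega_X)$ is the space of sections of $\omega_X$ on
$\Gamma$ if $x$ is a smooth point, and on the partial normalization of $\Gamma$
at $x$ if $x$ is a node. The degree of $\omega_X$ is $-9$ on $\Gamma'$ and $1$ on
$s$. So we are counting sections of $\sO_{\mathbb P^1}(1)$ that vanish at two
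points in the first case, and at one point in the second. By \eqref{eq:tan}, the
dimension of the tangent space jumps from $9$ to $10$ at the nodes, and
$M^s_{D,-1}$ is not smooth.
\end{eg}

\begin{eg}
Let $X$ be the blowup of $\mathbb P^2$ in the twelve points where a smooth cubic
$f_3=0$ meets a general quartic $f_4=0$. Let $Q$ and $D$ be the strict transforms
of the two curves, so that $D\cdot Q=0$ and $Q^2=-3$. The members of $|D|$ are the
curves $af_4+\ell f_3=0$ with $\ell$ linear, and are disjoint from $Q$ when
$a\ne0$. For $a=0$ and $\ell$ general, we get the union of $Q$ and a line, meeting
in three nodes. Normalize two of the nodes, and let $M$ be the direct image of an
invertible sheaf whose restriction to each component has $\chi=1$. Then
$\chi(M)=1$, and $M$ is stable, as its proper saturated subsheaves have $\chi=0$.

Near $M$, the moduli space is the relative compactified Jacobian over $|D|$. Its
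completed local ring is a power series ring over
\[
\widehat\sO_{|D|}[[x_1,y_1,x_2,y_2]]/(x_1y_1-T_1,\ x_2y_2-T_2),
\]
where $T_1$, $T_2$ are the smoothing parameters of the two nodes at which $M$ is
not invertible \cite[\S3]{CKV}. Both are unit multiples of $a$. Eliminating $a$,
we find the cone $x_1y_1=x_2y_2$ times a smooth factor. This is integral and
singular, and $a\ne0$ is dense in it. So the closure of the locus $M|_Q=0$ is
singular at $M$.
\end{eg}

\begin{rem}
The correction does not affect the Painlev\'e cases of \cite[\S18.4]{R}, since
$Q$ is nef on those surfaces.
\end{rem}

\end{document}
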